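\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Slices to sums of two orbits]{Slices to sums of two adjoint orbits, reflection operators, and Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bielawski's theorem that the regular Slodowy slice to the sum of two semisimple orbits of $GL(n,\cx)$, with two eigenvalues each, is either empty or a transverse Hilbert scheme of points on a surface of type $D_0$, $D_1$ or $D_2$. A single formula gives the isomorphism for every $n$ and for all three surfaces. We then recover the complete hyperk\"ahler metrics on these Hilbert schemes, their twistor spaces, and, for the double cover of the Atiyah-Hitchin manifold, the isometric embedding into a moduli space of monopoles.
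\end{abstract}

\maketitle

Let $\sO_1$ and $\sO_2$ be semisimple adjoint orbits of $GL(n,\cx)$, and suppose that $\sO_i$ has exactly two eigenvalues, which we normalise to be $\pm\mu_i$. The pairs $(A,B)\in\sO_1\times\sO_2$ for which $A+B$ lies in the regular Slodowy slice form an affine variety $\Sigma$, the {\em regular slice to the sum} of the two orbits. Bielawski \cite{Bie} determined all these varieties. The nonempty ones fall into three series, which begin at $n=4,3,2$ with the surfaces
\begin{gather}
y^2-xw^2+w=0,\tag{$D_0$}\\
y^2-xw^2-(\mu_1-\mu_2)w-\tfrac14=0,\tag{$D_1$}\\
y^2-xw^2+\tfrac14x+(\mu_1^2-\mu_2^2)w-\tfrac12(\mu_1^2+\mu_2^2)=0.\tag{$D_2$}
\end{gather}
These are the Atiyah-Hitchin manifold, Dancer's deformation of its double cover, and the deformed $D_2$-singularity. The $m$-th member of each series is the Hilbert scheme of $m$ points on the surface, transverse to the projection onto $x$. As a consequence these Hilbert schemes have complete hyperk\"ahler metrics, and the one belonging to $D_1$ with $\mu_1=\mu_2$ is a submanifold of the moduli space of monopoles of charge $2m$.
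\par
The proof of the classification in \cite{Bie}, the only one known to us, has four stages: a study of the Jordan blocks of $S=A+B$; a normal form for the pair; separate eliminations for $n=2,3,4$; and, for larger $n$, a block diagonalisation followed by a limit in which eigenvalues collide. We show that the point of the Hilbert scheme can instead be read off from one column of $A$. Take $S$ to be a companion matrix. There is a fixed polynomial $E$ of degree at most $2$ such that
$$\det(z-S)=E(z)\,q(z^2),\qquad Ae_1=\mu_1e_1+E(S)\bigl(a(S^2)+Sb(S^2)\bigr)e_1$$
for some polynomials $q,a,b$. The matrix $A$ is recovered from them as an operator built from the reflection $f(z)\mapsto f(-z)$. On squaring this operator one finds that $A^2=\mu_1^2$ is the equation of the surface modulo $q$. Multiple eigenvalues need no separate attention, and the three surfaces are simply the case $\deg q=1$.
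\par
Several of the ingredients come from earlier work:
\begin{itemize}
\item transverse Hilbert schemes are due to Atiyah and Hitchin \cite[Ch.~6]{AH}, while their affine coordinates and the rank count of Proposition \ref{empty} are as in \cite{Bie};
\item sums of two matrices satisfying quadratic equations have long been studied in linear algebra, where the centrality of $S^2$ is a basic tool (see \cite{dSP}), and Lemma \ref{char} is a variant of the identity for traces of odd powers of a difference of projections \cite{ASS};
\item the operators \eqref{Au} are modelled on the Demazure-Lusztig operators of graded Hecke algebras \cite{Lus};
\item writing a $D_k$-surface as an equation for $p(z)p(-z)$ is standard in the twistor theory of gravitational instantons \cite{CH}, and it also appears in \cite{Bie,BF};
\item the passage from rank $2m+1$ to charge $2m$ in \S\ref{mono} is in the spirit of the Hanany-Witten transition (cf.\ \cite[\S7]{NT}), and Lemma \ref{KN} is a case of the Kempf-Ness convexity argument.
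\end{itemize}
No result of \cite{Bie} is assumed. That paper also treats the Taub-NUT metric and the completeness of slices for arbitrary groups, which are not considered here.
\par
Sections \ref{defs} and \ref{iso} contain the whole proof of the classification (Theorem \ref{main}). The rest of the article derives the statements about metrics from standard facts on Nahm's equations. Section \ref{hk} describes the twistor spaces, section \ref{mono} deals with monopoles, and the appendix proves completeness and identifies the complex structures.

\section{Regular slices and transverse Hilbert schemes\label{defs}}

\subsection{The slices}
The regular Slodowy slice through the lower triangular Jordan block contains exactly one matrix with any given characteristic polynomial, and $e_1$ is cyclic for each of its elements. The same is true of the set of companion matrices. With either choice, therefore,
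$$\Sigma=\{(A,B,v)\in\sO_1\times\sO_2\times\cx^n;\ v\text{ is cyclic for }S=A+B\}/GL(n,\cx).$$
The basis $v,Sv,\dots,S^{n-1}v$ identifies $\cx^n$ with $V=\cx[z]/(P)$, where $P(z)=\det(z-S)$. The operator $S$ becomes multiplication by $z$, and $v$ becomes $1$.
\par
Adding scalars to the orbits or interchanging them does not affect $\Sigma$. We may thus assume that $\sO_i$ has eigenvalues $\mu_i\neq0$ and $-\mu_i$ with multiplicities $k_i\geq l_i\geq1$, and that the numbers $d_i=k_i-l_i$ satisfy $d_1\geq d_2$. The orbits are then defined by
\begin{equation}A^2=\mu_1^2,\quad B^2=\mu_2^2,\quad \tr A=d_1\mu_1,\quad \tr B=d_2\mu_2.\label{orbits}\end{equation}

\begin{proposition}\label{empty} If $\Sigma$ is nonempty, then $d_1+d_2\leq2$.\end{proposition}
\begin{proof} The matrix $(A-\mu_1)+(B-\mu_2)$ has a cyclic vector, so its rank is at least $n-1$. The rank is also at most $l_1+l_2=n-(d_1+d_2)/2$.\end{proof}

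Since $d_1\equiv d_2\equiv n \pmod 2$, three cases remain, and from now on we are in one of them. Put $k=2-d_1$, $m=l_1$ and $\tau=\mu_1^2-\mu_2^2$, and define a factorisation
\begin{equation}E(z)H(z)=(z-\mu_1)^2-\mu_2^2=z^2-2\mu_1z+\tau\label{EH}\end{equation}
as follows:
$$\begin{array}{c|c|c|c|c}
k&(d_1,d_2)&n&E&H\\ \hline
0&(2,0)&2m+2&(z-\mu_1)^2-\mu_2^2&1\\
1&(1,1)&2m+1&z-\mu_1-\mu_2&z-\mu_1+\mu_2\\
2&(0,0)&2m&1&(z-\mu_1)^2-\mu_2^2
\end{array}$$
In each case $E$ has degree $d_1$ and its roots add up to $d_1\mu_1+d_2\mu_2$.

\subsection{The Hilbert schemes}
Write $H(z)=H_0(z^2)+zH_1(z^2)$, and let $D_k\subset\cx^3$ be the zero set of
$$\Phi(a,b,x)=a^2-xb^2-aH_1(x)+bH_0(x).$$
For $k=0,1,2$ the respective substitutions $(y,w)=(a,b)$, $(a-\frac12,b)$, $(a+\mu_1,b-\frac12)$ turn $\Phi=0$ into the three equations of the introduction. These surfaces are smooth and connected, and so are their Hilbert schemes of points \cite{Fog}.
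\par
Let $\pi(a,b,x)=x$. The {\em transverse Hilbert scheme} $(D_k)^{[m]}_\pi$ is the open set of subschemes $Z\subset D_k$ of length $m$ which $\pi$ maps isomorphically onto their image. This means that $1,x,\dots,x^{m-1}$ is a basis of $\sO_Z$. Expanding $x^m$, $a$ and $b$ in this basis, we see that the ideal of $Z$ in $\cx^3$ is $\bigl(q(x),a-a(x),b-b(x)\bigr)$, with $q$ monic of degree $m$ and $a(x),b(x)$ of degree less than $m$. The coefficients of these polynomials are affine coordinates, and $Z\subset D_k$ says that $q$ divides $\Phi(a(x),b(x),x)$. We put $x=z^2$ and
$$Q(z)=q(z^2),\quad u(z)=a(z^2)+zb(z^2),\quad \Phi_u(z)=\Phi\bigl(a(z^2),b(z^2),z^2\bigr),$$
so that
\begin{equation}(D_k)^{[m]}_\pi=\{(Q,u);\ Q\text{ even and monic},\ \deg u<\deg Q=2m,\ Q\mid\Phi_u\}.\label{Hilb}\end{equation}
Throughout we write $\check f(z)=f(-z)$ and $p=H-2zu$. Since $p\check p=(H_0-2xb)^2-x(H_1-2a)^2$, we have
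\begin{equation}p\check p=H\check H-4z^2\Phi_u.\label{pp}\end{equation}

\section{Identification of the slices\label{iso}}

\subsection{The characteristic polynomial}

\begin{lemma}\label{cancel} Let $g$ be an even rational function. If $Eg$ or $\check Eg$ is a polynomial, then so is $g$.\end{lemma}
\begin{proof} The substitution $z\mapsto-z$ interchanges $Eg$ and $\check Eg$. Hence both are polynomials and their difference is odd, so divisible by $z$. If $E\neq1$, this difference is $2zg$ or $-4\mu_1zg$.\end{proof}

\begin{lemma}\label{char} If $A$ and $B$ satisfy \eqref{orbits}, then $P=EQ$, where $Q$ is an even monic polynomial of degree $2m$.\end{lemma}
\begin{proof} By \eqref{EH}, the operators $A'=\mu_1$ and $B'=z-\mu_1$ on $\cx[z]/(E)$ also satisfy \eqref{orbits}. Their sum $S'$ has characteristic polynomial $E$. A word of odd length at least $3$ in two letters has two equal letters which are cyclically adjacent. Removing such pairs, we see that \eqref{orbits} determines the trace of every word of odd length. Thus $\tr S^j=\tr S'^j$ for odd $j$, and
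$$\log\frac{P(z)}{z^{2m}E(z)}=\sum_{j\geq1}\frac{\tr S'^j-\tr S^j}{jz^j}\qquad(|z|\gg0)$$
is even. Apply Lemma \ref{cancel} to $g=P/E$.\end{proof}

\subsection{Reflection operators}
Fix an even monic $Q$ of degree $2m$ and let $V=\cx[z]/(EQ)$. For an operator $A$ on $V$ with $A^2=\mu_1^2$, the equation $(z-A)^2=\mu_2^2$ is equivalent to
\begin{equation}zA+Az=z^2+\tau.\label{rel}\end{equation}

\begin{lemma}\label{trace} A solution $A$ of \eqref{rel} is determined by $A1$. It preserves the $d_1$-dimensional subspace $QV$, and $\tr A=\tr A|_{QV}$. Moreover $A|_{QV}=\mu_1$ if and only if $E$ divides $A1-\mu_1$.\end{lemma}
\begin{proof} Equation \eqref{rel} is the recursion $A(zf)=(z^2+\tau)f-zAf$. This gives the first claim and, applied twice, shows that $A$ commutes with $z^2$, hence with $Q$. The quotient $V/QV$ is free over $\cx[z^2]/(Q)$ with basis $1,z$. If $A1=g_0+zg_1$ with $g_0,g_1$ even, then $A(z)=(z^2+\tau-z^2g_1)-zg_0$. The diagonal entries are $g_0$ and $-g_0$, so $A$ has trace zero on $V/QV$.
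\par
By \eqref{EH}, the scalar $\mu_1$ satisfies \eqref{rel} on $QV\simeq\cx[z]/(E)$. It therefore equals $A|_{QV}$ exactly when the two agree on the generator $Q$, that is, when $Q\cdot(A1-\mu_1)=0$ in $V$.\end{proof}

For any polynomial $u$ we define, with $p=H-2zu$,
\begin{equation}A_uf=\frac{(z^2+\tau)f-Ep\check f}{2z},\qquad f\in\cx[z].\label{Au}\end{equation}
The numerator vanishes at $0$, because $E(0)p(0)=\tau$.

\begin{lemma}\label{square} $A_u$ induces an operator on $V$ which satisfies \eqref{rel}, and
$$A_u1=\mu_1+Eu,\qquad A_u^2=\mu_1^2+E\check E\,\Phi_u.$$
In particular, $A_u^2=\mu_1^2$ on $V$ if and only if $Q\mid\Phi_u$.\end{lemma}
\begin{proof} We have $A_u(EQf)=EQ\cdot\bigl((z^2+\tau)f-\check Ep\check f\bigr)/2z$, and this numerator also vanishes at $0$. Hence $A_u$ descends to $V$. Equation \eqref{rel} and the value of $A_u1$ follow at once from \eqref{Au} and \eqref{EH}. When \eqref{Au} is applied twice the terms in $\check f$ cancel, leaving
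$$A_u^2=\frac{(z^2+\tau)^2-E\check Ep\check p}{4z^2}.$$
Now substitute \eqref{pp} and $EH\check E\check H=(z^2+\tau)^2-4\mu_1^2z^2$. The last statement is Lemma \ref{cancel} for $g=\Phi_u/Q$.\end{proof}

\begin{theorem}\label{main} The slice $\Sigma$ is empty if $d_1+d_2>2$. Otherwise the map which sends $(Q,u)$ to the operators $A=A_u$, $B=z-A_u$ on $\cx[z]/(EQ)$ is an isomorphism of affine varieties
$$(D_k)^{[m]}_\pi\longrightarrow\Sigma .$$
In particular, for $m=1$, i.e.\ for $n=4-k$, the slice is the surface $D_k$.\end{theorem}
\begin{proof} The first statement is Proposition \ref{empty}. Let $(Q,u)$ belong to \eqref{Hilb}. Lemma \ref{square} gives $A^2=\mu_1^2$ and $B^2=\mu_2^2$, and Lemma \ref{trace} gives $\tr A=d_1\mu_1$. The trace of $z$ is the sum $d_1\mu_1+d_2\mu_2$ of the roots of $EQ$, so $\tr B=d_2\mu_2$. Thus we obtain a point of $\Sigma$.
\par
Conversely, take a point of $\Sigma$. By Lemma \ref{char}, $P=EQ$ with $Q$ even. By Lemma \ref{trace}, the restriction of $A$ to the $d_1$-dimensional space $QV$ has trace $d_1\mu_1$. Its square is $\mu_1^2\neq0$, so it is the scalar $\mu_1$. The same lemma now shows that $A1=\mu_1+Eu$ for a unique $u$ of degree less than $2m$, and that $A=A_u$. By Lemma \ref{square}, $Q\mid\Phi_u$.
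\par
The two constructions are mutually inverse. They involve only ring operations and division by monic polynomials, so both are morphisms.\end{proof}

\section{Hyperk\"ahler metrics and twistor spaces\label{hk}}

\subsection{The metrics}
A matrix polynomial $X(\zeta)=X_0+2X_1\zeta-X_0^\ast\zeta^2$ with $X_1$ hermitian will be called {\em real}, and we put $X_+=X_1-X_0^\ast\zeta$. Nahm's equations for a real $X(t,\zeta)$ and a unitary connection $\nabla=\frac{d}{dt}+T_0$ are
$$\nabla X=[X,X_+].$$
The irreducible $n$-dimensional representation of $SU(2)$ gives a solution $T_0=0$, $X=R(\zeta)/t$. Here $R(\zeta)$ is a regular nilpotent and $R_1$ has eigenvalues $-\frac{n-1}2,\dots,\frac{n-1}2$. We fix a unit eigenvector $v_0$ for the lowest one. Let $N$ be the space of solutions on $(0,1]$ with $T_0$ and $X-R/t$ smooth at $0$, modulo unitary gauge transformations equal to $1$ at both ends. We use the following known facts \cite{Don,Bie1,BieGM}.
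\begin{itemize}
\item[(N1)] The $L^2$-metric on $N$ is hyperk\"ahler. Gauge transformations with arbitrary value at $t=1$ give a free action of $U(n)$ with moment map $-X(1,\zeta)$.
\item[(N2)] For $\zeta\in\cx$, let $v$ be the solution of $\nabla v=-X_+v$ with $t^{-(n-1)/2}v\to v_0$ as $t\to0$. It is cyclic for $X$, and the value of $(X,v)$ at $t=1$ identifies $N$, in the complex structure $\zeta$, with the manifold of all matrices with a cyclic vector. Up to a constant factor, the holomorphic symplectic form is $d\tr(X\,dg\,g^{-1})$, where $g=(v,Xv,\dots,X^{n-1}v)$. We normalise it so that the Hamiltonian flow of $\tr h(X)$ is $v\mapsto e^{sh'(X)}v$.
\item[(N3)] In the chart $\tilde\zeta=1/\zeta$ of $\oP^1$ the same description holds with
$$\tilde X=X/\zeta^2,\qquad\tilde X_+=X_+-X/\zeta,\qquad\tilde v=\zeta^{n-1}e^{tX/\zeta}v.$$
\end{itemize}

For the orbits we use Nakajima's construction \cite{Nak}. Choose any $r_1,r_2\in\oR$ and put $\mu_i(\zeta)=\mu_i+2r_i\zeta-\ol\mu_i\zeta^2$. On the flat space of maps $F_i:\cx^{l_i}\to\cx^n$, $G_i:\cx^n\to\cx^{l_i}$, write $F_i(\zeta)=F_i-G_i^\ast\zeta$ and $G_i(\zeta)=G_i+F_i^\ast\zeta$. The hyperk\"ahler quotient by $U(l_i)$ at the level $G_i(\zeta)F_i(\zeta)=-2\mu_i(\zeta)$ is smooth and complete. Whenever $\mu_i(\zeta)\neq0$, the $U(n)$-moment map
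$$A(\zeta)=\mu_1(\zeta)+F_1(\zeta)G_1(\zeta),\quad\text{resp.}\quad B(\zeta)=\mu_2(\zeta)+F_2(\zeta)G_2(\zeta),$$
identifies it with the orbit having eigenvalues $\pm\mu_i(\zeta)$, equipped with its Kirillov-Kostant form. The {\em hyperk\"ahler slice} \cite{Bie1} is the hyperk\"ahler quotient of $N\times\sO_1\times\sO_2$:
$$M=\{X(1,\zeta)=A(\zeta)+B(\zeta)\text{ for all }\zeta\}/U(n).$$
We call $\zeta\in\oP^1$ {\em generic} if $\mu_1(\zeta)\mu_2(\zeta)\neq0$. This excludes at most four points, and $\zeta=0$ is generic. The next theorem is proved in the appendix.

\begin{theorem}\label{complete} $M$ is complete. In each generic complex structure it is the complex-symplectic quotient of $N\times\sO_1\times\sO_2$ by $GL(n,\cx)$, i.e.\ the slice $\Sigma$ with parameters $\mu_1(\zeta),\mu_2(\zeta)$. Consequently $(D_k)^{[m]}_\pi$ carries a complete hyperk\"ahler metric for each $(r_1,r_2)$.\end{theorem}

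\subsection{The twistor space}
Theorem \ref{main} provides coordinates $(Q,u)$, or equivalently $(Q,p)$, on the generic fibres of the twistor space of $M$. A bar over a polynomial denotes conjugation of its coefficients.

\begin{theorem}\label{twistor} Over the generic points of $\oP^1$, the twistor space of $M$ has the following description.
\begin{itemize}
\item[(i)] The charts are glued by $\tilde z=z/\zeta^2$, $\tilde Q=\zeta^{-4m}Q$ and $\tilde p\equiv\zeta^{-2k}e^{-2z/\zeta}p \pmod{zQ}$.
\item[(ii)] The real structure sends $(\zeta,Q,p)$ to $(\tilde\zeta,\tilde Q,\tilde p)=\bigl(-\ol\zeta,\ol Q,(-1)^k\ol p\bigr)$.
\item[(iii)] Where the roots $\pm z_1,\dots,\pm z_m$ of $Q$ are distinct and are not roots of $H$, the symplectic form is $\sum_idz_i\wedge d\log p(z_i)$.
\end{itemize}
These formulae do not depend on $m$. Thus this twistor space is obtained from the one for $m=1$ by taking the transverse Hilbert scheme of each fibre.\end{theorem}
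\begin{proof} (i) Formula \eqref{Au} remains valid when elements of $V$ are represented by entire functions. Conjugating it by $e^\phi$, for a polynomial $\phi$, we find that
\begin{equation}v\mapsto e^{\phi(S)}v\qquad\text{induces}\qquad p\mapsto e^{\check\phi-\phi}p\pmod{zQ}.\label{flow}\end{equation}
Multiplying $A,B,\mu_1,\mu_2$ by $c$ multiplies $z$ by $c$ and $p$ by $c^k$, while rescaling $v$ has no effect. Now apply (N3) with $t=1$.
\par
(ii) At the antipodal point $\tilde\zeta=-\ol\zeta$ we have $\tilde A=-A^\ast$, $\tilde B=-B^\ast$ and $\tilde X_+=-X_+^\ast$. Hence $\tilde v^\ast X^jv$ is independent of $t$, and letting $t\to0$ shows that it vanishes for $j<n-1$. Up to scale, $\tilde v^\ast$ is therefore the functional $f\mapsto\Res(f/P)$ on $V$, where $\Res$ is the coefficient of $1/z$ at infinity. By \eqref{Au}, the commutator $K=[S,A]$ is $Kf=-Ep\check f$. Thus
$$\tilde v^\ast Kf=-\Res(p\check f/Q)=\Res(\check pf/Q)=\tilde v^\ast(E\check pf).$$
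Take adjoints and use $\tilde K=-K^\ast$, $\tilde S=-S^\ast$ and $\ol E(-z)=(-1)^k\tilde E(z)$. We get $\tilde Q=\ol Q$ and $\tilde p\equiv(-1)^k\ol p\pmod{\tilde Q}$. Both sides have degree at most $2m$ and take the value $\tilde H(0)$ at $0$. They are therefore equal when $Q(0)\neq0$, and so everywhere by continuity.
\par
(iii) By \eqref{pp}, the $z_i$ and $p_i=p(z_i)\in\cx^\ast$ are local coordinates on the dense open set in question. For an even polynomial $h$, the function $\tr h(S)$ is $2\sum h(z_i)$ plus a constant, and by (N2) and \eqref{flow} its flow is $p_i\mapsto e^{-2sh'(z_i)}p_i$. The Hamiltonian vector field of $z_i$ is therefore $-p_i\,\partial/\partial p_i$. It follows that the symplectic form $\omega$ differs from $\sum dz_i\wedge d\log p_i$ by a closed form annihilated by all $\partial/\partial p_i$, that is, by a form in the $z_i$ alone.
\par
It now suffices to show that both forms vanish on the section $u=0$. For the second this is clear, as $p_i=H(z_i)$ there. Setting $g=1$ in (N2), we see that $\omega$ is the sum of the Kirillov-Kostant forms, which are multiples of $\tr(A\,dA\wedge dA)$ and $\tr(B\,dB\wedge dB)$. For $u=0$ the operator \eqref{Au} raises degrees by at most $1$, so only the last columns of $A$ and $B$ depend on $Q$. The product of two traceless matrices supported in the last column is zero, and hence $\omega$ vanishes on the section.\end{proof}

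Along the twistor line of a point of $M$, the triple $(A,B,v)$ is holomorphic and $v$ is cyclic for {\em every} $\zeta$. Since $Q$ and $u$ are quotients by the monic polynomial $E$, they are holomorphic for every $\zeta$ as well. Let $L^s$ be the line bundle on $T\oP^1$ whose sections satisfy $\tilde f=e^{-sz/\zeta}f$. A point of $M$ thus gives a curve $C=\{Q(\zeta,z)=0\}\subset T\oP^1$, invariant under $\sigma(\zeta,z)=(-1/\ol\zeta,-\ol z/\ol\zeta^2)$, and a section $p$ of $L^2(2k)|_C$ with $p\check p=H\check H$.

\begin{remark} For $m=1$ this is the twistor description of the ALF gravitational instanton of type $D_k$; our $i^kp$ corresponds to $P+\sqrt zQ$ in \cite[\S\S2.3--3]{CH}. It is through this description that \cite[\S4]{Bie} recognises the metrics of Atiyah-Hitchin, Dancer and Hitchin, and we make the comparison in the same sense. A twistor space can have several families of real sections. We identify the family with a previously known one only in the case treated next.\end{remark}

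\section{The case $k=1$, $\mu_1=\mu_2$ - monopoles\label{mono}}

Let $\sM_\ell$ be the moduli space of framed $SU(2)$-monopoles of charge $\ell$ with its $L^2$-metric. We need two classical results \cite{Hit,Don,Hur}, \cite[Ch.~6]{AH}.
\begin{itemize}
\item[(M1)] In each complex structure, $\sM_\ell$ is the space of rational maps $r/Q$, with $Q$ monic, $\deg r<\deg Q=\ell$, and $r$ prime to $Q$. The symplectic form is a constant multiple of $\sum dz\wedge d\log r(z)$, summed over the roots of $Q$.
\item[(M2)] Let $C=\{Q(\zeta,z)=0\}\subset T\oP^1$ be a compact, reduced, $\sigma$-invariant curve of degree $\ell$ over $\oP^1$. Let $r$ be a section of $L^2|_C$ with $r\cdot\ol{\tilde r\circ\sigma}=(-1)^{\ell-1}$ (the sign expresses the reality of $L(\ell-1)$). If $H^0(C,L^s(\ell-2))=0$ for $0<s<2$, then $\zeta\mapsto r/Q$ is the twistor line of a point of $\sM_\ell$.
\end{itemize}

Suppose that $k=1$ and $\mu_1(\zeta)=\mu_2(\zeta)=\mu(\zeta)$, so that $D_1$ is the double cover of the Atiyah-Hitchin manifold. Then $n=2m+1$, $E=z-2\mu$, $H=z$ and $p=zr$ with $r=1-2u$. Equation \eqref{pp} becomes $r\check r=1+4\Phi_u$, and Theorem \ref{main} identifies $\Sigma$ with
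\begin{equation}\{r/Q\in\sM_{2m};\ \check Q=Q,\ r\check r\equiv1\!\!\pmod Q\}.\label{sym}\end{equation}
This is the fixed set of $r/Q\mapsto\check r^{-1}/\check Q$, the involution induced by the reflection of $\oR^3$ in the origin (cf.\ \cite{HMM}). Its points have total phase $\prod r(z_i)r(-z_i)=1$. The vanishing condition in (M2) will come from the following lemma.

\begin{lemma}\label{span} For every point of $M$ and every $t\in(0,1]$, the lines $\ker\bigl(X(t,\zeta)-2\mu(\zeta)\bigr)$, $\zeta\in\cx$, span $\cx^n$.\end{lemma}
\begin{proof} Choose the gauge $T_0=0$. The polynomial $Y=X-2\mu$ again solves Nahm's equations. At $t=1$ it equals $F(\zeta)G(\zeta)$, where $F=(F_1,F_2)$ has $n-1$ columns and $G=\binom{G_1}{G_2}$. Since $Y(1,\zeta)$ has a cyclic vector, it has rank $n-1$ and its kernel is that of $G(\zeta)$. Let $\psi_\zeta$ be a solution of $\dot\psi=-Y_+\psi$ which spans this kernel at $t=1$. By Nahm's equations it spans $\ker Y(t,\zeta)$ for all $t$. These equations also give
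$$Y_+^2-\dot Y_+=W-Y_0^\ast Y(\zeta),\qquad W=Y_1^2+\tfrac12(Y_0Y_0^\ast+Y_0^\ast Y_0),$$
while at $t=1$
$$Y_+=W'-G^\ast G(\zeta),\qquad W'=\tfrac12(FF^\ast+G^\ast G).$$
The matrices $W$ and $W'$ are nonnegative and independent of $\zeta$. Hence every linear combination $\psi$ of the $\psi_\zeta$ satisfies
$$\ddot\psi=W\psi,\qquad\dot\psi(1)=-W'\psi(1).$$
Thus $|\psi|^2$ is convex with nonpositive derivative at $1$, so it is nonincreasing. If $\psi$ vanishes somewhere, then $\psi(1)=\dot\psi(1)=0$ and $\psi=0$. Consequently the dimension of the span of the $\psi_\zeta(t)$ does not depend on $t$.
\par
As $t\to0$, the line $\ker Y(t,\zeta)$ tends to $\ker R(\zeta)$. The span of these limiting lines is $SU(2)$-invariant, so it is $\cx^n$. The dimension is therefore $n$ for small $t$, and hence for all $t$.\end{proof}

\begin{theorem} The subset \eqref{sym} is a hyperk\"ahler, hence totally geodesic, submanifold of $\sM_{2m}$. Up to a constant factor in the metric, it is isometric to $M$.\end{theorem}
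\begin{proof} For each generic $\zeta\in\cx$ we have an embedding $\iota_\zeta:M\to\sM_{2m}$, $(Q,u)\mapsto r/Q$, holomorphic for the complex structure $\zeta$. By Theorem \ref{twistor}(iii) it pulls the sum in (M1) back to $2\omega$. It is therefore enough to show that $\iota_\zeta$ does not depend on $\zeta$. We check this on the dense set where $Q(0,z)$ has simple roots, by verifying the hypotheses of (M2). There $C$ is reduced, and by Theorem \ref{twistor}(i),(ii), $r$ is a section of $L^2|_C$ with $r\cdot\ol{\tilde r\circ\sigma}=-r\check r=-1$.
\par
Let $0<t\leq1$. By (N2) and (N3), the map $f\mapsto f(X(t))v(t)$ identifies the direct image on $\oP^1$ of $L^t(2m)|_{\{EQ=0\}}$ with the trivial bundle $\sO^n$. It takes the multiples of $Q$ onto the line bundle $\sK=\ker(X(t)-2\mu)$. The direct image of $L^t(2m)|_C$ is thus $\sO^n/\sK$. By Serre duality on $\oP^1$, the space $H^1(C,L^t(2m-2))$ is dual to the space of constant covectors annihilating $\sK$, which is zero by Lemma \ref{span}. Since $C$ has arithmetic genus $(2m-1)^2$ and the bundle has degree $2m(2m-2)$, its Euler characteristic is zero. Hence $H^0(C,L^t(2m-2))=0$.
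\par
Finally, $z\mapsto-z$ preserves $C$ and takes $L^t$ to $L^{-t}$, which is isomorphic to $L^{2-t}$ on $C$. The vanishing therefore holds on all of $(0,2)$.\end{proof}

\appendix
\section{Completeness and complex structures}

Theorem \ref{complete} follows from two estimates on $N$.

\begin{lemma}\label{N} $N$ is complete.\end{lemma}
\begin{proof} The metric is a quotient of the flat $L^2$-metric. The points of a bounded subset of $N$ therefore have representatives for which $X-R/t$ is bounded in $L^2(0,1)$. We show that, for $\zeta=0$ and $t=1$, the quantities $|X|$, $|v|$ and $|\det g|^{-1}$ are then bounded. By (N2) the subset is relatively compact, and the lemma follows.
\par
Nahm's equations give $\bigl|\frac d{dt}|X|\bigr|\leq c|X|^2$, where $|X|$ is the norm of the coefficients of $X$. A bound on $\int_{1/2}^1|X|^2$ thus bounds $|X(1)|$. Next, the columns of $g$ all satisfy $\nabla\psi=-X_1\psi$, so
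$$\frac d{dt}\log\bigl|t^{-(n-1)/2}v\bigr|\leq|X_1-R_1/t|,\qquad\frac d{dt}\log|\det g|=-\tr(X_1-R_1/t).$$
As $t\to0$, the vector $t^{-(n-1)/2}v$ tends to $v_0$, and $\det g$ tends to the nonzero constant $\det(v_0,R_0v_0,\dots,R_0^{n-1}v_0)$. Integration over $(0,1]$ gives the other two bounds.\end{proof}

Fix a generic $\zeta$. In this complex structure the action of $U(n)$ on $N\times\sO_1\times\sO_2$ extends to a holomorphic action of $GL(n,\cx)$. Let $\nu$ be the moment map for the corresponding K\"ahler form.

\begin{lemma}\label{KN} Every $GL(n,\cx)$-orbit meets $\nu^{-1}(0)$ in exactly one $U(n)$-orbit.\end{lemma}
\begin{proof} The vector field generated on $N$ by $\xi\in\mathfrak u(n)$ is represented by $(-\nabla\phi,[\phi,X])$, where $\phi(0)=0$ and $\phi(1)=\xi$. Every such $\phi$ has $\|\nabla\phi\|_{L^2}\geq|\xi|$. Hence the vector field $\xi^\#$ on the product has length at least $|\xi|$ everywhere. For any point $o$ we get, with the appropriate sign convention,
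$$\frac d{ds}\bigl\langle\nu(e^{is\xi}o),\xi\bigr\rangle=|\xi^\#|^2\geq|\xi|^2.$$
Thus $\langle\nu(e^{i\xi}o),\xi\rangle>0$ for large $|\xi|$, and $\xi\mapsto\nu(e^{i\xi}o)$ has a zero by Brouwer's theorem. If $\nu(o)=\nu(e^{i\xi}o)=0$, the same inequality forces $\xi=0$. Uniqueness now follows from the polar decomposition.\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}] By Lemma \ref{N}, $M$ is the quotient of a closed submanifold of a complete manifold by a free isometric action of a compact group, so it is complete. Lemma \ref{KN} says that every point is stable, and in this situation the hyperk\"ahler and complex-symplectic quotients coincide \cite[\S3]{HKLR}. By (N2) the latter is the space of triples $(A,B,v)$, with $v$ cyclic for $A+B$, modulo $GL(n,\cx)$. The last assertion follows from Theorem \ref{main} at $\zeta=0$.\end{proof}

\end{document}
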